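# The quantum mechanical bootstrap need not converge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum mechanical bootstrap tries to find the spectrum of a Hamiltonian from positivity and eigenvalue conditions on finitely many moments of position and momentum. We show that it can fail to converge for a Schrödinger operator with polynomial potential and purely discrete spectrum. For $2<|c|<3$ the operator $-\Delta+x^2y^4+cxy$ on the plane is positive, essentially selfadjoint and has compact resolvent, yet the bootstrap admits every positive energy at every depth. The proof cuts the plane along a line and solves a moment problem for the Schwartz operators formed from Cauchy data on that line. We also give an algebraic condition under which every solution of the full bootstrap is a Schwartz operator and the method converges. It covers $|c|<2$, and all polynomial potentials on the plane which are bounded below.

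## 1 Introduction

Moment methods replace a positive measure by the numbers $\int x^n\,d\mu$, and positivity of the measure by positivity of finite matrices. In quantum mechanics the corresponding numbers are $\omega(a)=\operatorname{Tr}(aT)$, where $T$ is a density operator and $a$ is a polynomial in the canonical operators $Q_j,P_j$. If $T$ is an eigenstate of $H=P^2+V(Q)$ with energy $E$, then

$$\omega(1)=1,\qquad \omega(a^*a)\ge0,\qquad \omega\big(a(H-E)\big)=0. \tag{1}$$

The *bootstrap* of Han, Hartnoll and Kruthoff [2], which has a precursor in [3], imposes (1) on moments of degree at most $2K$ and forgets about $T$. The energies passing this test form decreasing sets $\mathcal E_K$. The basic question is whether, for a Hamiltonian with discrete spectrum, these sets shrink to the spectrum.

The affirmative argument in [2, note 20] assumes that every positive functional comes from a density operator, and this is false for polynomials in $Q$ and $P$ [4]. Berenstein and Hulsey found no spurious solutions for the harmonic oscillator, asked for a theorem explaining this [5], and noted that a proof of convergence is missing [6]. More recently, Keren showed that stationarity alone is not enough [7], and Keren and Zhou showed that (1) can be non-tight at a fixed depth [8]. The closest work to ours is that of Zhou and Keren [9]. They prove convergence under sum-of-squares confinement and derivative hypotheses on $V$, and show that exactness need not be reached at finite depth.

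Here we answer the general question in the negative. Consider

$$H_c=P_x^2+P_y^2+x^2y^4+c\,xy\qquad\text{on }L^2(\mathbb R^2).$$

For $c\neq0$ the potential is unbounded below along a narrow valley. The transversal zero-point energy outweighs this, as in [10, 11], and $H_c$ is positive with purely discrete spectrum for $|c|<3$. We prove that

$$\mathcal E_K=(0,\infty)\ \text{ for all }K\ge4\quad\text{if }2<|c|<3,\qquad\qquad \bigcap_K\mathcal E_K=\operatorname{spec}H_c\quad\text{if }|c|<2 .$$

In the first case the bootstrap finds no spectral gap and no positive lower bound on the ground state energy.

Our starting point is the idea of Keyl, Kiukas and Werner [1] to treat states with all moments as *Schwartz operators*, and to ask how far such an operator is fixed by its moments. After collecting notations in Sect. 2, we ask this question in Sect. 3 for the Cauchy data of solutions on the two sides of the line $y=0$. Finitely many moments turn out to be unable to tell the two sides apart. In Sect. 4 this lets us glue solutions which do not match. In Sect. 5 we use the purification method of [1] to prove the complementary convergence theorem, which needs no confinement or derivative hypothesis.

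## 2 Preliminaries and notations

### 2.1 Schwartz operators and their moments

Let $\mathcal H=L^2(\mathbb R^N)$, with scalar product antilinear in the first argument, and let $\mathfrak S(\mathbb R^N)$ be the Schwartz space. The Weyl algebra $\mathcal W$ consists of the polynomials in $Q_j$ and $P_j=-i\partial_j$. Those of degree at most $K$ form the subspace $\mathcal W_K$. We identify a polynomial $u(x)$ with $u(Q)$, and put $P^2=\sum_jP_j^2$.

A bounded operator $T$ is a *Schwartz operator* if $aTb$ is bounded for all $a,b\in\mathcal W$. It is then trace class and has *moments* $\operatorname{Tr}(aT)$. By the range theorem [1, Thm. 3.12], a bounded $T$ is a Schwartz operator if and only if the ranges of $T$ and $T^*$ lie in $\mathfrak S(\mathbb R^N)$. We use the same terms on $L^2(\mathbb R;\mathbb C^2)$, where moments are taken against $2\times2$ matrices over the Weyl algebra in one variable.

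### 2.2 The bootstrap hierarchy

Let $H=P^2+V$, with $V$ a real polynomial, and put $\ell=\max(2,\deg V)$.

**Definition 2.1.** A *solution of depth $K$* at energy $E\in\mathbb R$ is a linear functional $\omega$ on $\mathcal W_{2K}$ such that $\omega(1)=1$, $\omega(a^*a)\ge0$ for $a\in\mathcal W_K$, and $\omega(a(H-E))=0$ for $a\in\mathcal W_{2K-\ell}$. We write $\mathcal E_K$ for the set of energies admitting such a solution. A *full solution* is a functional on $\mathcal W$ satisfying (1) for all $a$.

Any finite set of the constraints (1) is imposed at some depth, so convergence does not depend on the truncation scheme.

Positivity gives $\omega(a^*)=\overline{\omega(a)}$. Hence also $\omega((H-E)a)=0$ and $\omega([H,a])=0$ for $a\in\mathcal W_{2K-\ell}$. We use the GNS notation $\langle a\Omega,b\Omega\rangle=\omega(a^*b)$, in which $b(H-E)\Omega=0$ whenever $\deg b+\ell\le K$.

For $2K\geq\ell+2$, the choice $a=Q_jP_j$ and the Cauchy–Schwarz inequality applied to $[Q_j,P_j]=i$ give

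$$2\,\omega(P_j^2)=\omega(x_j\partial_jV),\qquad \omega(P_j^2)>0. \tag{2}$$

For a real polynomial $u$ we have $uHu=\frac12(u^2H+Hu^2)+|\nabla u|^2$. At sufficiently large depth this yields the localization formula

$$\omega\big(u(H-E)u\big)=\sum_j\|(\partial_ju)\Omega\|^2. \tag{3}$$

## 3 Cauchy data as Schwartz operators

In this section $H=H_c$ with $|c|<3$, and $L=H-E$ with $E\in\mathbb R$. For $\sigma=\pm$, let $\mathfrak S_\sigma$ be the Fréchet space of Schwartz functions on the closed half-plane $\sigma y\ge0$. The *Cauchy data* of $\psi\in\mathfrak S_\sigma$ are

$$\Gamma\psi=\big(\psi(\cdot,0),\ \partial_y\psi(\cdot,0)\big)\in\mathfrak S(\mathbb R;\mathbb C^2).$$

We proceed as follows.

- **The transversal problem** is solved explicitly in Subsect. 3.1. Both thresholds $|c|=2$ and $|c|=3$ arise there.
- **Spectrum and solvability** are treated in Subsect. 3.2.
- **Wave packets** far out in the valley give solutions with computable Cauchy data (Subsect. 3.3).
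- **The moment problem** for Cauchy data is solved in Subsect. 3.4.

### 3.1 The transversal problem

Put $h_\sigma=-\partial_\eta^2+\eta^4+\sigma c\eta$.

**Lemma 3.1.**

(a) The equation $h_\sigma\varphi_\sigma=0$ has a strictly positive Schwartz solution on $[0,\infty)$ with

$$\varphi_\sigma(0)=1,\qquad \varphi_\sigma'(0)=-k_c\sin\frac{\pi(2+\sigma c)}6,$$

where $k_c>0$ does not depend on $\sigma$.

(b) The lowest eigenvalue $e(c)$ of $h_+$ on $L^2(\mathbb R)$ is positive.

*Proof.* Part (a): Substitute $\varphi=e^{-\eta^3/3}u(z)$ with $z=2\eta^3/3$. This gives Kummer's equation

$$zu''+(\tfrac23-z)u'-su=0,\qquad s=\frac{2+\sigma c}6 .$$

We take Tricomi's solution $u=U(s,\frac23,z)=z^{1/3}U(s+\frac13,\frac43,z)$. Since $s+\frac13>0$, its integral representation shows that it is positive and polynomially bounded [12, (13.2.40), (13.4.4)]. By [12, (13.2.42)] it is entire in $\eta$, and

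$$u=\frac{\Gamma(1/3)}{\Gamma(s+1/3)}+\frac{\Gamma(-1/3)}{\Gamma(s)}\,z^{1/3}+O(z).$$

Thus $\varphi'(0)/\varphi(0)$ is a negative absolute constant times

$$\frac{\Gamma(s+1/3)}{\Gamma(s)}=\frac1\pi\,\Gamma\Big(\frac{4+c}6\Big)\Gamma\Big(\frac{4-c}6\Big)\sin\pi s,$$

where we used the reflection formula.

Part (b): Define $\varphi(\sigma\eta)=\varphi_\sigma(\eta)$ for $\eta\ge0$. For $v\in C_c^\infty(\mathbb R)$, integration by parts on each half-line gives

$$\langle v,h_+v\rangle=\int\varphi^2\,|(v/\varphi)'|^2\,d\eta-\big(\varphi_+'(0)+\varphi_-'(0)\big)|v(0)|^2\ \ge\ \sqrt3\,k_c\cos\frac{\pi c}6\,|v(0)|^2 .$$

The inequality extends to the form domain. The ground state does not vanish at $0$, so $e(c)>0$. ∎

We put $\beta_\sigma=\sigma\varphi_\sigma'(0)$ and $\gamma_\sigma=\int_0^\infty\varphi_\sigma^2\,d\eta>0$. By part (a),

$$\beta_+<0\quad\text{and}\quad\beta_-<0\qquad\text{if }2<c<3. \tag{4}$$

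### 3.2 Spectrum and solvability

**Proposition 3.2.**

(a) $H_c$ is essentially selfadjoint on $C_c^\infty(\mathbb R^2)$ and has compact resolvent. Its eigenvalues are positive and its eigenfunctions are Schwartz functions.

(b) The map $L:\mathfrak S_\sigma\to\mathfrak S_\sigma$ is onto.

(c) For each Schwartz function $r$ on $[0,\infty)$ there is a unique Schwartz function $v$ there with $h_\sigma v=r$ and $v(0)=0$.

*Proof.* Scaling $y$ at fixed $x$ gives $H_c\ge e(c)|x|^{2/3}$ as forms on $C_c^\infty$. The oscillator bound in $x$ gives $H_0\ge y^2$. Moreover

$$P_y^2+x^2y^4\pm2xy=(P_y\pm ixy^2)^*(P_y\pm ixy^2)\ge0 .$$

Write $H_c=\vartheta H_0+(1-\vartheta)H_{c'}$ with $0<\vartheta<1$ and $|c'|<3$. We obtain

$$\vartheta H_0\le H_c\le\tfrac52H_0,\qquad H_c\ge W:=\vartheta'\big(|x|^{2/3}+y^2\big) \tag{5}$$

for some $\vartheta'>0$.

A Schrödinger operator with continuous potential which is semibounded on $C_c^\infty(\mathbb R^N)$ is essentially selfadjoint there [13]. By (5) and Rellich's criterion, $H_c$ has compact resolvent and positive eigenvalues. The same holds for its Dirichlet realizations on the two half-planes. In each case the closed form $q$ has domain $\{u\in H^1_0: xy^2u\in L^2\}$.

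Let $u$ lie in the domain of one of these three operators, and suppose that $r=Lu$ is a Schwartz function. We claim that $u$ is one too. We use Agmon's weight argument [14]. The function $w=\min\{(1+x^2+y^2)^{k/2},t\}$ satisfies $|\nabla w|\le kw$, so

$$\int W|wu|^2\le q(wu)=\operatorname{Re}\langle w^2u,Eu+r\rangle+\|u\nabla w\|^2\le(|E|+k^2+1)\|wu\|^2+\|wr\|^2 .$$

Since $W\to\infty$, the norm $\|wu\|$ stays bounded as $t\to\infty$. Hence $u$ is square integrable against every polynomial weight. Now apply the interior and Dirichlet boundary estimates for $-\Delta u=(E-V)u+r$ on unit discs. Each iteration gains two derivatives and loses only a polynomial factor. This proves the claim, and completes (a).

The same argument in one variable proves (c), because the Dirichlet realization of $h_\sigma$ is bounded below by $e(c)>0$.

For (b), let $\mathcal N\subset\mathfrak S_\sigma$ be the finite dimensional kernel of the Dirichlet realization of $L$. By the claim, every $r\in\mathfrak S_\sigma$ orthogonal to $\mathcal N$ lies in $L\mathfrak S_\sigma$. For $u\in\mathcal N$ and $v\in\mathfrak S_\sigma$, Green's formula gives

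$$\langle u,Lv\rangle=-\sigma\int\overline{\partial_yu(x,0)}\,v(x,0)\,dx .$$

By Holmgren's uniqueness theorem this vanishes for all $v$ only if $u=0$. So the projection of $L\mathfrak S_\sigma$ onto $\mathcal N$ is all of $\mathcal N$, and (b) follows. ∎

### 3.3 Wave packets in the valley

For $\mu\in\frac13\mathbb Z$, let $\mathcal O^\mu$ be the span of the operators $x^\nu\partial_x^k$ on $x>0$ with $\nu\in\frac13\mathbb Z$ and $\nu\le\mu$. We say that its elements have *order* at most $\mu$. Thus the order counts only powers of $x$.

For $D\in\mathcal O^\mu$, let $[D]_\mu(p)$ be the coefficient of $x^\mu$ in the Weyl symbol of $D$. It is a polynomial in $p$. If $D_1\in\mathcal O^{\mu_1}$ and $D_2\in\mathcal O^{\mu_2}$ have symbols $d_1,d_2$, then $D_1D_2$ has the symbol

$$d_1d_2+\tfrac i2\big(\partial_xd_1\,\partial_pd_2-\partial_pd_1\,\partial_xd_2\big) \tag{6}$$

up to terms of order at most $\mu_1+\mu_2-2$.

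Fix a real nonzero $\chi\in C_c^\infty(1,2)$. For $p\in\mathbb R$ and $R\geq1$ put $f_R(x)=e^{ipx}\chi(x/R)$. Then, as $R\to\infty$,

$$\langle f_R,Df_R\rangle=R^{\mu+1}\Big([D]_\mu(p)\int t^\mu\chi(t)^2dt+O(R^{-1/3})\Big),\qquad D\in\mathcal O^\mu . \tag{7}$$

We also need the symmetric operator $Y=\partial_x\,x^{-1/3}\partial_x+Ex^{-1/3}$. Its symbol is $x^{-1/3}(E-p^2)$, up to a term of order $-7/3$. The next lemma is a Born–Oppenheimer expansion with prescribed boundary values.

**Lemma 3.3.** Let $M$ be a $2\times2$ matrix over the Weyl algebra in $x$. There are operators $\Lambda_\sigma$ of the form

$$\Lambda_\sigma=\beta_\sigma x^{1/3}+\sigma\gamma_\sigma Y+\delta_\sigma x^{-1}(\partial_x^2+E)^2\pmod{\mathcal O^{-5/3}},\qquad\delta_\sigma\in\mathbb R, \tag{8}$$

with the following property. For every $p$ there are $\psi_R\in\mathfrak S_\sigma$ with $L\psi_R=0$ and

$$\langle\Gamma\psi_R,M\,\Gamma\psi_R\rangle=\big\langle(f_R,\Lambda_\sigma f_R),M(f_R,\Lambda_\sigma f_R)\big\rangle+O(R^{-1}).$$

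*Proof.* For $x>0$ use the coordinates $x$ and $\eta=\sigma x^{1/3}y$. Then

$$L=x^{2/3}h_\sigma-Z,\qquad Z=\Big(\partial_x+\frac{\eta\,\partial_\eta}{3x}\Big)^2+E .$$

Given $f\in C_c^\infty(0,\infty)$, put $u_0=f(x)\varphi_\sigma(\eta)$. Define $u_{j+1}$ by Prop. 3.2 (c) as the solution of

$$h_\sigma u_{j+1}=x^{-2/3}Zu_j,\qquad u_{j+1}(x,0)=0 .$$

By induction, $u_j$ is a finite sum of terms $(Df)(x)\,v(\eta)$, where $D\in\mathcal O^{-2j/3}$ and the Schwartz function $v$ do not depend on $f$. The sum $u=u_0+\dots+u_J$ satisfies $Lu=-Zu_J$. Its Cauchy data are $(f,\Lambda_\sigma f)$, where

$$\Lambda_\sigma f=\sigma x^{1/3}\sum_{j\le J}\partial_\eta u_j(x,0).$$

We check (8) for $J\ge2$. The term $j=0$ is $\beta_\sigma x^{1/3}f$. If $v(0)=0$, integration by parts gives $v'(0)=\int_0^\infty\varphi_\sigma h_\sigma v\,d\eta$. Also $\int_0^\infty\eta\varphi_\sigma\varphi_\sigma'\,d\eta=-\gamma_\sigma/2$. So the term $j=1$ is

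$$\sigma x^{-1/3}\int_0^\infty\varphi_\sigma Z(f\varphi_\sigma)\,d\eta=\sigma\gamma_\sigma x^{-1/3}\Big(\partial_x^2-\frac1{3x}\partial_x+E\Big)f+\text{const}\cdot x^{-7/3}f .$$

The first summand is $\sigma\gamma_\sigma Yf$. The term $j=2$ is a real multiple of $x^{-1}(\partial_x^2+E)^2f$, up to order $-2$. The remaining terms have order at most $-5/3$.

Now take $f=f_R$. For each continuous seminorm $\rho$ on $\mathfrak S_\sigma$ there is a $k$, independent of $J$ and $p$, such that

$$\rho(u)=O(R^k),\qquad \rho(Lu)=O(R^{k-2J/3}).$$

Indeed, each derivative or coordinate factor costs at most a factor $R$.

Choose $\rho$ with $|\langle\Gamma\psi,M\Gamma\psi'\rangle|\le\rho(\psi)\rho(\psi')$. By Prop. 3.2 (b) and the open mapping theorem, there is a continuous norm $\rho'$ such that every $r\in\mathfrak S_\sigma$ equals $Lv$ for some $v$ with $\rho(v)\le\rho'(r)$. Apply this to $r=Lu$ and put $\psi_R=u-v$. If $J$ is large enough, replacing $u$ by $\psi_R$ changes the quadratic form by $O(R^{-1})$. ∎

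### 3.4 The moment problem for Cauchy data

We call a matrix over the Weyl algebra *real symmetric* if it has the form

$$M=\begin{pmatrix}A&B^*\\B&C\end{pmatrix},\qquad A=A^*,\quad C=C^*,$$

where $A,B,C$ are differential operators in $x$ with real polynomial coefficients.

The central step is that no such matrix separates the solutions on one side from those on the other. By (8), the two components of the Cauchy data differ by a factor of size $x^{1/3}$. The contributions of $A$, $B$ and $C$ therefore grow with powers that differ modulo $1$, and cannot balance each other.

**Proposition 3.4.** Let $2<c<3$ and $E>0$, and let $M$ be real symmetric. Suppose that

$$\sigma\langle\Gamma\psi,M\,\Gamma\psi\rangle\ge0$$

for both signs $\sigma$ and all real $\psi\in\mathfrak S_\sigma$ with $L\psi=0$. Then $M=0$.

*Proof.* The hypothesis extends to complex solutions, because the form is the sum of its values on the real and imaginary parts. With $\Lambda_\sigma$ from Lemma 3.3, put

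$$F_\sigma=A+\Lambda_\sigma^*B+B^*\Lambda_\sigma+\Lambda_\sigma^*C\Lambda_\sigma .$$

That lemma and (7) give the following sign rule:

$$F_\sigma\in\mathcal O^\mu,\ \ \mu\ge-\tfrac43\quad\Longrightarrow\quad\sigma[F_\sigma]_\mu(p)\ge0\ \text{ for all }p\in\mathbb R. \tag{9}$$

Write $\Lambda_\sigma=\beta_\sigma x^{1/3}+\Lambda_\sigma'$, and set

$$\tilde B=x^{1/3}B+B^*x^{1/3},\qquad\tilde C=x^{1/3}Cx^{1/3},\qquad G_\sigma=\Lambda_\sigma'^*B+B^*\Lambda_\sigma' .$$

Then

$$F_\sigma=A+\beta_\sigma\tilde B+\beta_\sigma^2\tilde C+G_\sigma+G_\sigma', \tag{10}$$

where $G'_\sigma$ vanishes if $C=0$, and otherwise has strictly lower order than $\tilde C$. The powers of $x$ occurring in $A$, $\tilde B$ and $\tilde C$ lie in $\mathbb Z$, $\mathbb Z+\frac13$ and $\mathbb Z+\frac23$, respectively.

*Step 1. If $G_\pm\in\mathcal O^\nu$ with $\nu\ge-\frac43$, then $A,\tilde B,\tilde C\in\mathcal O^\nu$.*

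Suppose instead that the largest of the three orders is $\mu>\nu$. It is attained by exactly one of the three operators. By (10) and (4), the polynomials $[F_+]_\mu$ and $[F_-]_\mu$ are then nonzero and positive multiples of each other. This contradicts (9).

If $B=0$, Step 1 with $\nu=-1$ gives $A=C=0$, since these have polynomial coefficients. It remains to exclude $B\ne0$.

*Step 2. The leading terms of $B$.*

Write the symbol of $B$ as $\sum_{j=0}^nx^j\big(b_j(p)+id_j(p)\big)$, with real polynomials $b_j,d_j$ and $b_n+id_n\neq0$. Put $b_{-1}=0$. The $d_j$ are odd, because $B$ has real coefficients.

We have $G_\sigma\in\mathcal O^{n-1/3}$, so Step 1 gives $0=[\tilde B]_{n+1/3}=2b_n$. Hence $d:=d_n\neq0$. Since $b_n=0$, formula (6) shows that $\tilde B\in\mathcal O^{n-2/3}$ and $YB+B^*Y\in\mathcal O^{n-4/3}$, with

$$[\tilde B]_{n-2/3}=2b_{n-1}-\tfrac13d',$$

$$u:=[YB+B^*Y]_{n-4/3}=(E-p^2)\big(2b_{n-1}+\tfrac13d'\big)-2np\,d .$$

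The third term in (8) has a real leading coefficient. As $b_n=0$, it contributes to $G_\sigma$ only at order at most $n-2$. The remainder in (8) contributes at order at most $n-\frac53$. Therefore

$$G_\sigma\in\mathcal O^{n-4/3},\qquad[G_\sigma]_{n-4/3}=\sigma\gamma_\sigma u .$$

A second use of Step 1 gives $A,\tilde B,\tilde C\in\mathcal O^{n-4/3}$. In particular $2b_{n-1}=\frac13d'$. If $n=0$, this makes the odd polynomial $d$ constant, hence zero. So $n\ge1$, and

$$u=\tfrac23(E-p^2)\,d'-2np\,d. \tag{11}$$

*Step 3. The sign of $u$.*

Neither $A$ nor $\tilde B$ contains the power $x^{n-4/3}$. With $t=[\tilde C]_{n-4/3}$, the sign rule (9) therefore reads

$$\beta_+^2t+\gamma_+u\ge0,\qquad\beta_-^2t-\gamma_-u\le0 .$$

Eliminating $t$ gives $u\ge0$ on $\mathbb R$. On the interval $|p|<\sqrt E$, equation (11) says that

$$\frac{d}{dp}\Big((E-p^2)^{3n/2}\,d(p)\Big)=\tfrac32(E-p^2)^{3n/2-1}\,u(p)\ge0 .$$

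The function being differentiated vanishes at both endpoints, so it vanishes identically. Thus $d=0$, a contradiction. ∎

Let $\mathcal C_\sigma$ be the convex cone of finite sums

$$T=\sum_j|\Gamma\psi_j\rangle\langle\Gamma\psi_j|,\qquad\psi_j\in\mathfrak S_\sigma\text{ real},\quad L\psi_j=0 . \tag{12}$$

Its elements are positive Schwartz operators on $L^2(\mathbb R;\mathbb C^2)$. A real eigenfunction of $H_c$ with energy $E$ gives an element of $\mathcal C_+\cap\mathcal C_-$. If only finitely many moments are compared, the two cones meet at every positive energy.

**Theorem 3.5.** Let $2<c<3$, $E>0$ and $m\in\mathbb N$. There are nonzero $T_+\in\mathcal C_+$ and $T_-\in\mathcal C_-$ such that $\operatorname{Tr}(MT_+)=\operatorname{Tr}(MT_-)$ for all matrices $M$ with entries of degree at most $m$.

*Proof.* The vectors in (12) are real, so it suffices to consider the finite dimensional real space $\mathcal M$ of real symmetric matrices of degree at most $m$. Each $T$ defines a functional $M\mapsto\operatorname{Tr}(MT)$ on $\mathcal M$.

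The image of $\mathcal C_+-\mathcal C_-$ is a convex cone in $\mathcal M^*$. By Prop. 3.4 it lies in no closed half-space, so it is all of $\mathcal M^*$.

Choose any nonzero $T_0\in\mathcal C_+$. One exists by Lemma 3.3 with $M=1$. There are then $T_1\in\mathcal C_+$ and $T_-\in\mathcal C_-$ such that $T_1-T_-$ and $-T_0$ define the same functional. Put $T_+=T_0+T_1$. Finally, $T_-\neq0$ because the traces agree. ∎

## 4 Application: Spurious energies

We now glue the solutions on the two sides. The mismatch along the line $y=0$ enters the bootstrap only through boundary terms, and these are moments of the operators (12). We write $\langle\cdot,\cdot\rangle_\sigma$ for the scalar product on the half-plane $\sigma y>0$.

**Lemma 4.1.** For each $K$ there is an $m$ with the following property. To every $b\in\mathcal W_K$ belongs a matrix $M_b$ of degree at most $m$, independent of $\sigma$, such that

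$$\langle\psi,b^*b\,\psi\rangle_\sigma=\|b\psi\|_\sigma^2+\sigma\langle\Gamma\psi,M_b\,\Gamma\psi\rangle$$

for all $\psi\in\mathfrak S_\sigma$ with $L\psi=0$.

*Proof.* Move $b^*$ to the left by integration by parts. Only the $y$-derivatives produce boundary terms. These are integrals over $y=0$ of a polynomial times a derivative of $\overline\psi$ times a derivative of $\psi$. The expression is the same on both sides, apart from the overall sign $\sigma$.

Repeated use of $\partial_y^2\psi=(-\partial_x^2+V-E)\psi$ expresses each derivative on the line through $\Gamma\psi$, again independently of $\sigma$. Integration by parts in $x$ then gives the stated form. All degrees are bounded in terms of $K$. ∎

This brings us to the main result.

**Theorem 4.2.** Let $2<|c|<3$. Then $H_c=-\Delta+x^2y^4+cxy$ is essentially selfadjoint, with purely discrete spectrum and positive ground state energy. Nevertheless,

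$$\mathcal E_K=(0,\infty)\qquad\text{for every }K\ge4 .$$

*Proof.* The spectral statements are Prop. 3.2 (a). By the reflection $y\mapsto-y$ we may assume $c>0$.

Let $E>0$. Take $m$ from Lemma 4.1 and $T_\pm$ from Theorem 3.5. Let $\psi_{\sigma,j}$ be the solutions occurring in the representation (12) of $T_\sigma$, and define

$$\omega(a)=\sum_{\sigma,j}\langle\psi_{\sigma,j},a\,\psi_{\sigma,j}\rangle_\sigma .$$

Then $\omega(1)>0$, and $\omega(aL)=0$ for all $a$. For $b\in\mathcal W_K$, Lemma 4.1 gives

$$\omega(b^*b)=\sum_{\sigma,j}\|b\psi_{\sigma,j}\|_\sigma^2+\operatorname{Tr}(M_bT_+)-\operatorname{Tr}(M_bT_-)=\sum_{\sigma,j}\|b\psi_{\sigma,j}\|_\sigma^2\ge0 .$$

So $\omega/\omega(1)$, restricted to $\mathcal W_{2K}$, is a solution of depth $K$.

Conversely, let $\omega$ be any solution of depth $K\ge4$. The potential satisfies $2V=3x\partial_xV-y\partial_yV$. Hence (2) gives $\omega(V)=3\omega(P_x^2)-\omega(P_y^2)$, and so $E=\omega(H_c)=4\omega(P_x^2)>0$. ∎

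**Remark 4.3.** The position moments of these solutions come from a true probability density, proportional to $\sum_{\sigma,j}|\psi_{\sigma,j}|^2$. Requiring $\omega(f)\ge0$ for all pointwise nonnegative polynomials $f(x,y)$ would therefore remove none of them. The mechanism differs in this respect from the gap between nonnegative polynomials and sums of squares studied in [7].

**Remark 4.4.** The bootstrap fails in every dimension $N\ge2$. Add $\sum_{j>2}(P_j^2+Q_j^2-1)$ to $H_c$, and take the product of $\omega$ with the oscillator ground state. The spectrum stays discrete, and every $E>0$ is still admitted at every depth.

## 5 Convergence for admissible potentials

We now show that the bootstrap converges if a lower bound for $H$, with some kinetic energy to spare, can be certified by sums of squares. The dimension $N$ is again arbitrary. Write $(1+|x|^2)^k=\sum_{|\beta|\le k}c_\beta x^{2\beta}$, with $c_\beta>0$.

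**Definition 5.1.** A real polynomial $V$ is *admissible* if there are $0<\vartheta\le1$, $k\ge0$ and $C_0\in\mathbb R$ such that, with $S=(1-\vartheta)P^2+V+C_0$, the element $\sum_\beta c_\beta Q^\beta SQ^\beta$ is a sum of hermitian squares in $\mathcal W$.

**Proposition 5.2.** The following potentials are admissible:

(a) sums of squares of real polynomials, up to an additive constant;

(b) polynomials with positive definite leading form;

(c) all polynomials bounded below, if $N\le2$;

(d) $x^2y^4+cxy$ for $|c|<2$.

*Proof.* For $\vartheta=1$ the condition says that $(1+|x|^2)^k(V+C_0)$ is a sum of squares. This is immediate in case (a).

A form becomes a sum of squares after multiplication by a suitable power of the sum of the squared variables if it is positive definite [15], or if it is nonnegative and has at most three variables [16]. Homogenizing $V+C_0$, with $C_0$ large, gives (b) and (c).

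For (d), take $k=C_0=0$ and $\vartheta=1-c^2/4$. Then $S=\frac{c^2}4P_x^2+b^*b$ with $b=\frac c2P_y+ixy^2$. ∎

### 5.1 Moment bounds

The first estimate combines Agmon's method with commutator bounds in the spirit of [17]. Since only polynomials are available, we replace the exponential weight by the family of its Taylor monomials.

**Lemma 5.3.** Let $V$ be admissible and not invariant under any one-parameter group of translations. Fix $E$ and $\delta>0$. There is a constant $C_\delta$ such that, for each $n$, all solutions of sufficiently large depth satisfy

$$\|Q^\alpha\Omega\|\le C_\delta\,\alpha!\,\delta^{-|\alpha|},\qquad|\alpha|\le n .$$

*Proof.* Let $g$ run through the polynomials

$$g_{\beta\alpha}=\sqrt{c_\beta}\;x^\beta\,\frac{\delta^{|\alpha|}x^\alpha}{\alpha!},\qquad|\beta|\le k,\quad|\alpha|\le n .$$

For real polynomials $h,h'$ put

$$\|h\|_n^2=\sum_g\|hg\,\Omega\|^2,\qquad[h,h']=\operatorname{Re}\sum_g\omega(gh\,S\,h'g).$$

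The form $[\cdot,\cdot]$ is positive semidefinite by admissibility.

Constants in $\lesssim$ may depend on $V$, $E$, $\delta$ and $\deg h$, but not on $n$ or $\omega$. For given $n$ only bounded degrees occur, so every step is valid at sufficiently large depth.

The derivative $\partial_jg_{\beta\alpha}$ is a combination of $g_{\beta-e_j,\alpha}$ and $g_{\beta,\alpha-e_j}$ with bounded coefficients. Hence $\sum_g\|h(\partial_jg)\Omega\|^2\lesssim\|h\|_n^2$. Summing (3) over $u=hg$ gives

$$\vartheta\sum_{g,j}\|P_jhg\,\Omega\|^2+[h,h]\lesssim\|h\|_n^2+\sum_j\|\partial_jh\|_n^2 . \tag{13}$$

*Step 1: $\|\partial_jh\|_n\lesssim\|h\|_n$.*

We use induction on $\deg h$. Put $h'=\partial_jh$, $a=hg$ and $b=h'g$. Then

$$b^2=i[P_j,ab]-a\,\partial_jb-a\,h'\partial_jg,\qquad bP_j=P_jb+i\,\partial_jb .$$

It follows that

$$\|b\Omega\|^2\le\|a\Omega\|\,\big(2\|P_jb\,\Omega\|+3\|(\partial_jb)\Omega\|+\|h'(\partial_jg)\Omega\|\big).$$

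Sum over $g$, and apply (13) and the induction hypothesis to $h'$. This gives $\|h'\|_n^2\lesssim\|h\|_n\|h'\|_n$, as required. In particular, the right hand side of (13) is $\lesssim\|h\|_n^2$.

*Step 2: $\|Vh\|_n\lesssim\|h\|_n$.*

In $\|Vh\|_n^2=\sum_g\omega(gVh\cdot V\cdot hg)$, replace the middle factor by $S-(1-\vartheta)P^2-C_0$. Apply the Cauchy–Schwarz inequality to each of the three positive forms, and then (13). We get $\|Vh\|_n^2\lesssim\|Vh\|_n\|h\|_n$.

*Step 3: $\|fh\|_n\lesssim\|h\|_n$ for every fixed real polynomial $f$.*

The polynomials $f$ with this property form a unital algebra $\mathcal B$ containing $V$. It is closed under differentiation, by Step 1 and $(\partial_jf)h=\partial_j(fh)-f\partial_jh$.

Choose linear coordinates $(y,z)$ such that the $y_i$ span the linear forms in $\mathcal B$. If there are any coordinates $z$, then $V$ depends on them. Differentiate $V$ in $z$ until its degree in $z$ is one. Then differentiate in $y$ until the coefficients of the $z_i$ are constants, not all zero. The result is a nonzero linear form in $z$ plus a polynomial in $y$. That linear form then lies in $\mathcal B$, a contradiction. So $\mathcal B$ contains all real polynomials.

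*Step 4: conclusion.*

First take $n=0$, and put $m_j=\omega((1+|x|^2)^j)$. Step 3 gives $m_{k+1}\lesssim m_k$. The sequence is log-convex by Cauchy–Schwarz, and $m_0=1$, so $m_k\lesssim1$. By Step 3 again, each fixed $\|Q^\alpha\Omega\|$ is bounded independently of $\omega$.

For general $n$, put $s_r=\sum_{|\alpha|=r}\sum_\beta\|g_{\beta\alpha}\Omega\|^2$. Since $x_jg_{\beta\alpha}=\delta^{-1}(\alpha_j+1)g_{\beta,\alpha+e_j}$, Step 3 yields

$$\sum_{r\le n}r^2s_r\le N\delta^2\sum_j\|x_j\|_n^2\le C\sum_{r\le n}s_r,$$

with $C$ independent of $n$. Hence $\sum_{r\le n}s_r\le2\sum_{r^2<2C}s_r\lesssim1$. The terms with $\beta=0$ give the assertion. ∎

The second estimate is an algebraic version of elliptic regularity for analytic vectors, cf. [18]. Fix an integer $\kappa\ge1$. We give each $Q_j$ the weight $1$ and each $P_j$ the weight $\kappa$, and write $|w|$ for the total weight of a word $w$ in these letters.

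**Lemma 5.4.** Let $u$ be a vector in a $*$-representation of $\mathcal W$ with

$$P^2u=\Big(\sum_jb_j(Q)P_j+b_0(Q)\Big)u,\qquad\deg b_j\le\kappa\ \ (j\geq1),\quad\deg b_0\le2\kappa .$$

Let $X\ge1$ and $m\le X^{\kappa+1}$. Suppose that $\|wu\|\le RX^{|w|}$ for all words $Q^\beta$ and $Q^\beta P_j$ of weight at most $m$. Then $\|wu\|\le R(CX)^{|w|}$ for all words of weight at most $m$, where $C$ depends only on the $b_j$.

*Proof.* Let $R_n$ be the maximum of $\|wu\|X^{-|w|}$ over words with $|w|\le m$ and at most $n$ letters $P$. Moving one $P$ to another position produces at most $m$ commutator terms. Each has one $P$ fewer and weight smaller by $\kappa+1$, so together they contribute at most $R_{n-1}$. Thus $R_0\le R$ and $R_1\le2R$.

For $n\ge2$ we may assume $w=P_jP_lv$, at a cost of $2R_{n-1}$. Since $\sum_{j,l}\|P_jP_l\xi\|^2=\|P^2\xi\|^2$, we have

$$\|wu\|\le\|[P^2,v]u\|+\|vP^2u\| .$$

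The commutator is a sum of at most $m$ words with coefficient $-2i$. Each has $n-1$ letters $P$ and weight $|w|-\kappa-1$. By the equation for $u$, the second term involves only words with at most $n-1$ letters $P$ and weight at most $|w|$. Hence $R_n\le CR_{n-1}$, and the claim follows because $n\le|w|$. ∎

### 5.2 Purification

As in [1, Sect. 4], we use analytic vectors to pass from polynomials to Weyl operators. There the state is given in advance. Here we have to show that $\Omega$ is the purification of some state.

**Theorem 5.5.** Let $V$ be admissible.

(a) Every full solution at energy $E$ has the form $\omega(a)=\operatorname{Tr}(aT)$, where $T$ is a positive Schwartz operator with $HT=ET$.

(b) $E\in\bigcap_K\mathcal E_K$ if and only if $H\psi=E\psi$ for some nonzero $\psi\in\mathfrak S(\mathbb R^N)$.

*Proof.* If $V$ is translation invariant in some direction, then (2) in rotated coordinates shows that there are no solutions of large depth. There are then no Schwartz eigenfunctions either. So we may assume that Lemma 5.3 applies.

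Part (a): Let $\mathcal D=\mathcal W\Omega$, and let $\overline{\mathcal D}$ be its completion. For $a\in\mathcal W$ we have

$$a^*Q^{2\alpha}a=\sum_{|\gamma|\le\deg a}(\partial^\gamma x^{2\alpha})\,a_\gamma,$$

with $a_\gamma\in\mathcal W$ independent of $\alpha$. Lemma 5.3 therefore gives $\|Q^\alpha a\Omega\|^2\le C_{a,\delta}(2\alpha)!\,\delta^{-2|\alpha|}$ for every $\delta$.

So all vectors of $\mathcal D$ are entire for $Q$. By Nelson's theorem [19], the closures of the $Q_j$ are strongly commuting selfadjoint operators. For $v,v'\in\mathcal D$ we have

$$\langle P_jv,f(Q)v'\rangle=\big\langle v,f(Q)P_jv'-i(\partial_jf)(Q)v'\big\rangle . \tag{14}$$

This follows from the power series if $f(x)=e^{is\cdot x}$, and then from the Fourier integral if $f$ is a Schwartz function.

The vector $\Omega$ need not be analytic for $P$, so we first damp it. Choose an odd $\kappa$ with $2\kappa\ge\deg V$, and put $\phi=|x|^{\kappa+1}$ and $f=e^{-\phi}$. The bounded selfadjoint operator $f(Q)$ is injective, so $\mathcal D'=f(Q)\mathcal D$ is dense. Define

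$$P_j'\,f(Q)v=f(Q)(P_j+i\,\partial_j\phi)v,\qquad v\in\mathcal D .$$

These operators are symmetric, by (14) applied to $f^2$. Together with the $Q_j$ they define a $*$-representation of $\mathcal W$ on $\mathcal D'$. It is generated by $u=f(Q)\Omega$, and

$$\sum_j(P_j'-i\,\partial_j\phi)^2u=(E-V)u .$$

For $m\ge1$ put $X=m^{1/(\kappa+1)}$. Then $\sup_x|x|^lf(x)\le X^l$ for $l\le m$. Hence Lemma 5.4 applies to $u$, with $R$ independent of $m$. Taking $m=\kappa l$, we find for every word $w$ of length $l\geq1$ that

$$\|wu\|\le R\,C^{\kappa l}(\kappa l)^{\kappa l/(\kappa+1)} .$$

Since $\kappa/(\kappa+1)<1$, the space $\mathcal D'$ consists of entire vectors for $Q$ and $P'$ jointly. The exponential series therefore define a representation of the Weyl relations, generated by the selfadjoint closures of $Q_j$ and $P_j'$ [19]. By the Stone–von Neumann theorem, $\overline{\mathcal D}\cong\mathcal H\otimes\mathcal K$, with the canonical operators acting on the first factor.

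By (14), $\langle P_jv,v'\rangle=\langle v,P_j'v'\rangle$ for $v\in\mathcal D$ and $v'\in\mathcal D'$. Thus the selfadjoint closure of $P_j'$ extends $P_j$. The original action of $\mathcal W$ on $\mathcal D$ is therefore the canonical one.

Put $T=\operatorname{Tr}_{\mathcal K}|\Omega\rangle\langle\Omega|$. Every vector in the range of $T$ has the form $(1\otimes\langle\zeta|)\Omega$ with $\zeta\in\mathcal K$. Such a vector lies in the domain of all $Q^\alpha P^\beta$, so it is a Schwartz function, and it is annihilated by $H-E$. By the range theorem, $T=T^*$ is a Schwartz operator. Finally, $\omega(a)=\langle\Omega,(a\otimes1)\Omega\rangle=\operatorname{Tr}(aT)$.

Part (b): A Schwartz eigenfunction gives a solution at every depth. Conversely, let $\omega_K$ be solutions at energy $E$ with depths $K\to\infty$.

For each fixed $\beta$, the norms $\|Q^\beta\Omega\|$ are bounded as $K\to\infty$ by Lemma 5.3. By (3), so are the norms $\|Q^\beta P_j\Omega\|$. For fixed $m$, the proof of Lemma 5.4 involves only bounded degrees, so it applies to $u=\Omega$ at large depth. Hence $\omega_K(a)$ is bounded for each $a$.

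A diagonal subsequence converges to a full solution. By (a), there is a Schwartz eigenfunction with energy $E$. ∎

Combining this with Props. 3.2 (a) and 5.2 (d) shows that the threshold $2$ in Theorem 4.2 cannot be lowered.

**Corollary 5.6.** For $H_c$ with $|c|<2$ we have $\bigcap_K\mathcal E_K=\operatorname{spec}H_c$.

## 6 Conclusions

Essential selfadjointness, positivity and a purely discrete spectrum do not make the bootstrap converge, even for a polynomial Schrödinger operator on the plane. In the family $H_c$, convergence is lost as $|c|$ passes $2$, although the spectrum remains discrete for all $|c|<3$. The cause is an operator moment problem: finitely many moments of the Cauchy data cannot decide whether solutions on two half-planes fit together.

For admissible potentials the moments do come from Schwartz operators, and the method converges. In one and two dimensions this includes every polynomial potential which is pointwise bounded below. A planar counterexample therefore has to rely on zero-point energy for its stability, as ours does.

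Three questions remain open here. We have not treated the endpoint $|c|=2$. The solutions in Theorem 4.2 depend on the depth, and we do not claim that a single full solution exists at each spurious energy. Finally, we have not decided whether the bootstrap converges for potentials in $N\ge3$ variables which are bounded below but not admissible.
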